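\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\me{{\mathbb E}}
\def\mp{{\mathbb P}}
\def\mq{{\mathbb Q}}
\def\mr{{\mathbb R}}
\def\mt{{\mathbb T}}
\def\Pn{{\mathbf P}_n}
\def\En{{\mathbf E}_n}
\numberwithin{equation}{section}

\title[Many-sided Poisson--Voronoi cells]{Asymptotic expansion for many-sided cells of the planar Poisson--Voronoi tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the probability $p_n$ that the typical planar Poisson--Voronoi cell has $n$ sides admits the complete expansion
\[
p_n=\frac{(8\pi^2)^n}{4\pi^2(2n)!}\bigg(\sum_{j=0}^N\frac{c_j}{n^j}+O(n^{-N-1})\bigg),
\]
where $c_0$ is the constant predicted by Hilhorst. We also determine the Gaussian fluctuations of such a cell, and prove that its neighbours have on average $4+3\sqrt{\pi/n}+o(n^{-1/2})$ sides. In particular, Aboav's linear law fails for this model.
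\end{abstract}

\tableofcontents

\section{Introduction}

Add the origin to a Poisson process of unit intensity in $\mr^2$, and let $K$ be the Voronoi cell of the origin. This random convex polygon is the typical cell of the Poisson--Voronoi tessellation. We study the probability $p_n$ that $K$ has $n$ sides, which is also the degree distribution of the Poisson--Delaunay graph. It can be written as a multiple integral (see \cite{Ca}), and the question of its behaviour for large $n$ goes back at least to Drouffe and Itzykson \cite{DI}.

The following theorem answers this question to all orders.

\begin{theorem}\label{main}
There are real numbers $c_0,c_1,\dots$ such that, for every $N\ge0$,
\[
p_n=\frac{(8\pi^2)^n}{4\pi^2(2n)!}\bigg(\sum_{j=0}^N\frac{c_j}{n^j}+O(n^{-N-1})\bigg),\qquad n\to\infty .
\]
The first of them is
\[
c_0=\prod_{q\ge1}\Big(1-\frac1{q^2}+\frac4{q^4}\Big)^{-1}=\frac{4\pi^2}{\cosh(\pi\sqrt3)-\cos(\pi\sqrt5)}=0.3443\dots
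\]
\end{theorem}

The proof also describes the cell and its surroundings. Write $\Pn$ and $\En$ for probability and expectation given that $K$ has $n$ sides. Let $h$ be the support function of $K$, let $|K|$ be its area, and put
\[
r_n=\sqrt{n/4\pi},\qquad \omega_q=q^4-q^2+4 .
\]

\begin{theorem}\label{shape}
Under $\Pn$, the function $2\sqrt\pi\,(h-r_n)$ converges in law, in the Sobolev space $H^1$ of the circle, to a real stationary centred Gaussian process. Its Fourier coefficient of order $q$ has variance $1/4$ for $q=0$ and $3/(2\omega_q)$ for $q\ne0$. Moreover,
\[
\En|K|=\frac n4-\frac34\sum_{q\ge1}\frac{q^2}{\omega_q}+o(1).
\]
\end{theorem}

\begin{theorem}\label{aboav}
Let $m_n$ be the expectation under $\Pn$ of the mean number of sides of the $n$ cells adjacent to $K$. Then
\[
m_n=4+3\sqrt{\pi/n}+o(n^{-1/2}).
\]
\end{theorem}

Theorem \ref{shape} contains a sharp asymptotic form of Lewis's law, according to which the mean area is linear in $n$. Aboav's empirical law \cite{Ab} asserts that $m_n=a+b/n$. Theorem \ref{aboav} shows that this holds for no choice of $a$ and $b$.

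The closest earlier work is that of Hilhorst. In \cite{H05} he obtained the leading term of Theorem \ref{main} and the Gaussian modes of Theorem \ref{shape} by a formal expansion around the circle; see also \cite{HC} for line tessellations. That expansion bounds neither its remainder nor the contribution of cells which are far from round. He derived the formula of Theorem \ref{aboav} by a heuristic geometric argument in \cite{H06}, and studied corrections in powers of $1/n$ by simulation in \cite{H07}. To our knowledge, the best rigorous estimates were $c^nn^{-2n}\le p_n\le C^nn^{-2n}$; see \cite{BCR,BC}. Limit theorems for the shape were known when the cell is conditioned on its size rather than on its number of sides; see for instance \cite{CS}.

\

Our approach comes from another subject. Baudoin and Ouyang \cite{BO}, following Ben Arous \cite{BA}, obtain the small-time expansion of the density of an equation driven by fractional Brownian motion by combining the Laplace method with Fourier inversion. They centre the noise at the minimizing path, prove that the resulting exponential weight is bounded in $L^{1+\eta}$, and resolve the constraint on the endpoint by a Fourier integral. Odd powers of the small parameter then cancel by symmetry.

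We view a polygon as a path driven by its angles and side lengths, with small parameter $n^{-1/2}$. The minimizer is the disc of radius $r_n$, and the constraint on the endpoint says that the polygon closes. This leads to an exact formula
\[
p_n=\frac{(8\pi^2)^n}{4\pi^2(2n)!}\,16\pi\,\me\big[\delta(X)e^{W}\big],
\]
where $X$ measures the failure to close and $W$ is asymptotically a quadratic form in two white noises. Exponential tilts take the place of Cameron--Martin shifts, and a rotation of contours takes the place of Malliavin's integration by parts.

A new difficulty is that our noise is not Gaussian and depends on $n$. A Taylor expansion of $W$ is therefore not enough beyond the leading order. We approximate $\delta(X)e^W$ by polynomials whose expectations are rational functions of $n$, and control these by Markov's inequality. This last device is borrowed from the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}.

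\

Section 2 establishes the exact formula. Section 3 develops the Laplace method, and gives Theorem \ref{shape} and the value of $c_0$. Theorem \ref{main} is proved in Section 4 and Theorem \ref{aboav} in Section 5. Three technical lemmas are proved in the Appendix.

\begin{remark}
The proof shows that no half-integer power of $n$ and no logarithm occurs in the expansion. It does not give a closed form for $c_j$ when $j\ge1$.
\end{remark}

\section{Preliminaries}

Throughout, $n$ is large and $C,c>0$ are constants independent of $n$. We identify $\mr^2$ with $\mathbb C$ and write $e_\phi=e^{i\phi}$. Let $\lambda$ be the uniform probability on $\mt=\mr/2\pi\mathbb Z$. The Fourier coefficients of a measure $\nu$ are $\nu_q=\int e^{-iq\phi}d\nu$, and a function $f$ is identified with $f\lambda$. We put
\[
\langle f,\nu\rangle=\int f\,d\nu,\qquad \|f\|_s^2=\sum_q(1+q^2)^s|f_q|^2,\qquad \|f\|=\|f\|_0 .
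\]
Recall that $H^1$ is an algebra which embeds in the $\frac12$-H\"older functions.

\subsection{Convex polygons}

Consider a convex $n$-gon with support function $h$ and outer normals $e_m=e_{\Phi_m}$, in cyclic order. Put $\xi_m=\Phi_m-\Phi_{m-1}\in(0,\pi)$ and $R_m=h(\Phi_m)$. The side lengths are $\ell=\mathcal LR$, where
\begin{equation}\label{L}
(\mathcal Lf)_m=\frac{f_{m+1}-f_m\cos\xi_{m+1}}{\sin\xi_{m+1}}+\frac{f_{m-1}-f_m\cos\xi_m}{\sin\xi_m}.
\end{equation}
The operator $\mathcal L$ annihilates the sequences $(w\cdot e_m)_m$, $w\in\mr^2$. The function $h'$ jumps by $\ell_m$ at $\Phi_m$, and $h''+h=0$ elsewhere. Therefore
\begin{equation}\label{hq}
(1-q^2)h_q=\frac1{2\pi}\sum_m\ell_me^{-iq\Phi_m}.
\end{equation}
Given the normals, the polygon is determined by positive lengths satisfying $\sum\ell_me_m=0$, together with the coefficient $h_1\in\mathbb C$, which fixes its position. In these classical coordinates,
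\begin{equation}\label{jac}
\prod_mdR_m=4\prod_m\sin\xi_m\;\delta\Big(\sum_m\ell_me_m\Big)\prod_md\ell_m\;dh_1 .
\end{equation}
Indeed, the map from $(R_3,\dots,R_n)$ to $(\ell_2,\dots,\ell_{n-1})$ is triangular and gives the factors $\sin\xi_3,\dots,\sin\xi_n$. For fixed lengths, a translation by $z$ changes $h_1$ by $\bar z/2$, so that $dR_1dR_2=4\sin\xi_2\,dh_1$. Finally, integrating the Dirac mass over $\ell_n$ and $\ell_1$ gives $1/\sin\xi_1$.

\subsection{The flower of a cell}

The neighbours of the origin are the points $x_m=2R_me_m$. A further point alters the cell exactly when it falls in the flower
\[
F=\{te_\phi:0\le t\le2h(\phi)\},\qquad |F|=4\pi\|h\|^2 .
\]
By the Mecke formula, the law of $K$ on the event that it has $n$ sides is
\begin{equation}\label{mecke}
\frac1n\,e^{-|F|}\prod_m4R_m\,dR_m\,d\Phi_m,
\end{equation}
restricted to cyclically ordered normals and to $R_m>0$, $\ell_m>0$. Given $K$, the remaining points form a unit Poisson process outside $F$. Scaling all the $R_m$ in (\ref{mecke}) gives the well-known fact that under $\Pn$ the area $|F|$ has the Gamma law with shape $n$ and mean $n$.

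\subsection{An exact formula}

Under a probability $\mp$, consider the following independent variables:
\begin{enumerate}
\item $\theta=(\theta_1,\dots,\theta_{2n})$, with uniform entries on $\mt$;
\item $E_1,\dots,E_n$, exponential with mean one;
\item $Y\in\mathbb C$, with density $(2\pi)^{-1}e^{-|Y|^2/2}$.
\end{enumerate}
Go round the circle from $\theta_1$ and keep every second point. Call the points kept $\Phi_0=\theta_1,\Phi_1,\dots,\Phi_n=\Phi_0+2\pi$. Then $(\xi_m/2\pi)_m$ has the Dirichlet$(2,\dots,2)$ law, which also appears in \cite{H05}, and is independent of $\Phi_0$. Define
\[
A=\frac1{\sqrt n}\sum_{m=1}^n\delta_{\Phi_m}-\sqrt n\,\lambda,\qquad B=\frac1{\sqrt n}\sum_{m=1}^n(E_m-1)\delta_{\Phi_m},\qquad S=A+B,
\]
and $X=n^{-1/2}\sum_mE_me_m=\overline{S_1}$. Let $U$ be the real function with $U_1=Y$ and $U_q=S_q/(1-q^2)$ for $|q|\neq1$. Equivalently,
\begin{equation}\label{U}
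U(\phi)=\int G(\phi-\psi)\,dS(\psi)+2\operatorname{Re}(Ye_\phi),
\end{equation}
where $G$ is periodic and $G(\phi)=(\pi-\phi)\sin\phi-\frac12\cos\phi$ on $[0,2\pi]$. Put $u=U/\sqrt n$ and $\varsigma=\prod_m|\sin\xi_m|/\xi_m$, and define $W\in[-\infty,\infty)$ by
\begin{equation}\label{W}
e^W=\varsigma\prod_m\big(1+u(\Phi_m)\big)_+\exp\Big(-n\int(u+u^2)\,d\lambda+\frac12|Y|^2\Big).
\end{equation}

For fixed $\theta$ and $Y$, an expectation containing $\delta(X)$ is an ordinary integral over the section $\{X=0\}$, obtained by eliminating two of the $E_m$. Almost surely the $e_m$ are pairwise linearly independent. For the integrands to which we apply Fourier inversion, the integral over $\{X=x\}$ is then continuous in $x$, by dominated convergence.

\begin{proposition}\label{exact}
We have
\[
p_n=\frac{(8\pi^2)^n}{4\pi^2(2n)!}\,C_n,\qquad C_n=16\pi\,\me[\delta(X)e^W].
\]
The law of $h$ under $\Pn$ is that of $r_n(1+u)$ under the probability proportional to $\delta(X)e^W\mp$.
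\end{proposition}

\begin{proof}
Insert (\ref{jac}) in (\ref{mecke}), and set $\ell_m=2\pi r_nE_m/n$ and $h_1=r_nY/\sqrt n$. By (\ref{hq}), $h=r_n(1+u)$. The factors become
\begin{gather*}
4R_m\,d\ell_m=2(1+u(\Phi_m))\,dE_m,\qquad 4\,\delta\Big(\sum\ell_me_m\Big)dh_1=\pi^{-2}\delta(X)\,dY,\\
|F|=n\|1+u\|^2=\sum_mE_m+n\int(u+u^2)\,d\lambda .
\end{gather*}
The measure $n^{-1}\prod\xi_m\,d\Phi_m$ is $2(2\pi)^{2n}/(2n)!$ times the law of $\Phi$, and $dY$ is $2\pi e^{|Y|^2/2}$ times the law of $Y$. Multiplying these constants gives the result.
\end{proof}

From now on we realize $\Pn$ as the probability proportional to $\delta(X)e^W\mp$.

\section{Laplace method}

\subsection{The pinned measure}

Let $\Gamma=\{|A_2|\le\sqrt n/2\}$, and define a finite measure by
\[
\mq[\Psi]=\me[\delta(X)\mathbf 1_\Gamma\Psi].
\]
On $\Gamma$ we have $\sum_m(\zeta\cdot e_m)^2\ge n|\zeta|^2/4$ for all $\zeta\in\mr^2$. Since $1+ax\ge(1+x)^a$ for $0\le a\le1$ and $x\ge0$, it follows that
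\begin{equation}\label{decay}
\prod_m\big(1+s(\zeta\cdot e_m)^2\big)^{-1/2}\le(1+s|\zeta|^2)^{-n/8}\qquad\text{on }\Gamma,\quad s>0 .
\end{equation}

\begin{lemma}\label{tilt}
Let $t_1,\dots,t_n\in[-\frac23,\frac23]$ be functions of $\theta$. Then
\[
\me\Big[\delta(X)e^{\sum t_m(E_m-1)}\,\Big|\,\theta\Big]\le Ce^{\frac32\sum t_m^2}\qquad\text{on }\Gamma .
\]
On $\Gamma^c$ the same bound holds with $C$ replaced by $n^2/\varsigma$.
\end{lemma}

\begin{proof}
We have $\me e^{t(E_1-1)}=e^{-t}/(1-t)\le e^{3t^2/2}$ for $|t|\le2/3$. It remains to bound the density of $X$ under the tilted law, for which the $E_m$ are independent exponential variables with means in $[\frac35,3]$.

On $\Gamma$, the characteristic function of $X$ has modulus at most $(1+|\zeta|^2/3n)^{-n/8}$, by (\ref{decay}). Its integral is bounded uniformly in $n\ge16$, and Fourier inversion applies.

On $\Gamma^c$, choose $m$ with $\xi_m\ge2\pi/n$ and eliminate $E_{m-1}$ and $E_m$. The density is at most $3n/|\sin\xi_m|\le3n/(\varsigma\xi_m)\le n^2/\varsigma$.
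\end{proof}

In particular, the law of $(\theta,Y)$ under $\mq$ is at most $C$ times its law under $\mp$. Put
\[
\Delta=1+\|A\|_{-1}+\|B\|_{-1}+|Y|,\qquad \Lambda=\tfrac23|A_1|^2+\tfrac12|A_2|^2+\tfrac12|A_3|^2 .
\]
Note that $\|U\|_1+|X|\le C\Delta$. The next lemma is proved in the Appendix.

\begin{lemma}\label{moments}
\
\begin{enumerate}
\item For $0\le s<6/5$, $\me e^{s\Lambda}$ is bounded uniformly in $n$, also conditionally on any five of the $\theta_i$. Moreover $\mp(\Gamma^c)\le Ce^{-cn}$.
\item Let $2\le k\le n$. Under both $\mp$ and $\mq$, the $L^k$ norm of $\Delta$ is at most $C\sqrt k$. So is that of $n^{-1/2}\sum_m\gamma_m(E_m-1)$, for any complex functions $\gamma_m$ of $\theta$ with $|\gamma_m|\le1$. Consequently, $\mq(\Delta>r)\le Ce^{-cr^2}$ for $r\le\sqrt n$.
\item The laws of $(A,B)$ under $\mq$ are tight in $H^{-1}\times H^{-1}$.
\end{enumerate}
\end{lemma}

\subsection{Localization around the disc}

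The following estimate controls all polygons at once, including those which are far from round.

\begin{proposition}\label{dom}
For $1\le p\le8/7$,
\begin{equation}\label{cond}
\me[\delta(X)e^{pW}\mid\theta]\le C(1+n^2\mathbf 1_{\Gamma^c})\,e^{p\Lambda}.
\end{equation}
In particular, $\mq[e^{8W/7}]\le C$ and $\me[\delta(X)e^W;\Gamma^c]\le Ce^{-cn}$.
\end{proposition}

\begin{proof}
From $(1+x)_+\le e^x$ we get
\[
W-\log\varsigma\le\langle U,A\rangle-\|U\|^2+\tfrac12|Y|^2\le\sum_{q\ge1}\big(2\operatorname{Re}\overline{U_q}A_q-2|U_q|^2\big)+\tfrac12|U_1|^2 .
\]
Completing the squares, the terms with $q\le3$ contribute at most $\Lambda$. The other terms contribute at most $\langle f,S\rangle$, where
\[
f(\phi)=\sum_{|q|\ge4}\frac{A_q}{1-q^2}\,e^{iq\phi}.
\]
This function depends only on $\theta$, so the bound is linear in the $E_m$.

Put $\Sigma=\sum_{q\ge4}|A_q|^2/(q^2-1)$. Since $|A_q|\le\sqrt n$ and $\sum_{q\ge4}(q^2-1)^{-1}=7/24$, we have
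\[
\|f\|_\infty\le\tfrac7{12}\sqrt n,\qquad\|f\|_\infty^2\le\tfrac76\Sigma,\qquad\langle f,A\rangle=-2\Sigma,
\]
where the second inequality is Cauchy--Schwarz. Now $p\langle f,B\rangle=\sum t_m(E_m-1)$ with $t_m=pf(\Phi_m)/\sqrt n$. These numbers satisfy $|t_m|\le2/3$ and
\[
\tfrac32\sum t_m^2\le\tfrac74p^2\Sigma\le2p\Sigma=-p\langle f,A\rangle .
\]
As $\varsigma^p\le\varsigma\le1$, Lemma \ref{tilt} gives (\ref{cond}). The last two assertions follow from Lemma \ref{moments}(1) and H\"older's inequality.
\end{proof}

\subsection{Gaussian approximation}

Let $\mathsf A$ and $\mathsf B$ be independent real stationary centred Gaussian elements of $H^{-1}$, with $\mathsf A_0=0$, $\me|\mathsf A_q|^2=1/2$ for $q\ne0$, and $\me|\mathsf B_q|^2=1$ for all $q$. We take them independent of $Y$. Let $\mq_\infty$ be the law of $(\mathsf A,\mathsf B,Y)$ weighted by $\delta(\mathsf A_1+\mathsf B_1)$.

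\begin{lemma}\label{llt}
The law of $(A,B,Y)$ under $\mq$ converges weakly to $\mq_\infty$.
\end{lemma}

\begin{proof}
Let $f,g$ be real trigonometric polynomials. Put $g_\zeta(\phi)=\zeta\cdot e_\phi$ and $\varphi(t)=e^{-it}/(1-it)$. Fourier inversion gives
\[
\mq\big[e^{i\langle f,A\rangle+i\langle g,B\rangle}\big]=\frac1{4\pi^2}\int\me\bigg[\mathbf 1_\Gamma\,e^{i\langle f+g_\zeta,A\rangle}\prod_m\varphi\Big(\frac{(g+g_\zeta)(\Phi_m)}{\sqrt n}\Big)\bigg]d\zeta .
\]
Since $1+(g+g_\zeta)^2/n\ge(1+g_\zeta^2/2n)/(1+g^2/n)$, inequality (\ref{decay}) bounds the integrand by $C(1+|\zeta|^2/32)^{-2}$.

For fixed $\zeta$, the product tends in probability to $\exp(-\frac12\|g+g_\zeta\|^2)$. Also, $\langle f+g_\zeta,A\rangle$ differs by $O(n^{-1/2})$ from the centred sum of the $2n$ independent variables $(f+g_\zeta)(\theta_i)/(2\sqrt n)$. It therefore converges in law to $\langle f+g_\zeta,\mathsf A\rangle$. By dominated convergence, the characteristic functional tends to that of $\mq_\infty$. Lemma \ref{moments}(3) concludes.
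\end{proof}

\begin{proposition}\label{leading}
We have $C_n\to c_0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{leading} and Theorem \ref{shape}]
On sets where $\Delta$ is bounded and $\max\xi_m\to0$, expanding the logarithms in (\ref{W}) gives $W=W_\infty+o(1)$, with
\[
W_\infty=\langle U,A\rangle-\tfrac32\|U\|^2+\tfrac12|Y|^2 .
\]
Both $W_\infty$ and $U\in H^1$ are continuous functions of $(A,B,Y)$. By Proposition \ref{dom}, $e^W$ is uniformly integrable under $\mq$ and the event $\Gamma^c$ is negligible. Lemma \ref{llt} then shows that $C_n\to16\pi\mq_\infty[e^{W_\infty}]$, and that the law of $U$ under $\Pn$ converges to its law under the normalization of $e^{W_\infty}\mq_\infty$.

This last measure factorizes over the modes $q\ge0$. The factorization is legitimate because the $q$-th term of $W_\infty$ is $O(q^{-2}(|\mathsf A_q|^2+|\mathsf B_q|^2))$ for $q\ge2$, so that the exponential of the tail of the series tends to one in $L^1$.

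For $q\ge1$, the variable $s=\mathsf A_q+\mathsf B_q$ has density $\frac2{3\pi}e^{-2|s|^2/3}$. Given $s$, the variable $\mathsf A_q$ is Gaussian with mean $s/3$ and variance $1/3$. We have $s=(1-q^2)U_q$, and this includes the constraint $s=0$ when $q=1$. Integrating $\exp(2\operatorname{Re}\overline{U_q}\mathsf A_q-3|U_q|^2)$ over $\mathsf A_q$ and multiplying by $e^{-2|s|^2/3}$, we find the exponent
\[
\Big(-\tfrac23(q^2-1)^2-\tfrac23(q^2-1)+\tfrac13-3\Big)|U_q|^2=-\tfrac23\omega_q|U_q|^2 .
\]
Thus $U_q$ has variance $3/(2\omega_q)$ in the limit. The total mass of the mode is $(q^2-1)^2/\omega_q$ for $q\ge2$, and $1/(2\pi\omega_1)$ for $q=1$. The mode $q=0$ has density $(2\pi)^{-1/2}e^{-2U_0^2}$, with mass $1/2$ and variance $1/4$.

Since $\prod_{q\ge2}(1-q^{-2})^2=1/4$, we obtain $\lim C_n=\prod_{q\ge1}q^4/\omega_q$. Euler's product for $\sin\pi z$ at $z=(\sqrt5+i\sqrt3)/2$ gives the closed form of $c_0$. As $U=2\sqrt\pi(h-r_n)$, the first part of Theorem \ref{shape} follows as well.

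Finally,
\[
|K|=\frac12\int_0^{2\pi}(h^2-h'^2)\,d\phi=\frac14\big(|F|-\|U'\|^2\big),
\]
and $\En|F|=n$. By H\"older's inequality, $\En[\Delta^4;\Gamma]$ is bounded. On the exponentially unlikely event $\Gamma^c$ we use $\|U'\|^2\le|F|$. Hence $\|U'\|^2$ is uniformly integrable, and its mean tends to $3\sum_{q\ge1}q^2/\omega_q$.
\end{proof}

We record a consequence of Propositions \ref{dom} and \ref{leading}: for every event $\mathcal E$,
\begin{equation}\label{transfer}
\Pn(\mathcal E)\le C\,\mq(\mathcal E)^{1/8}+Ce^{-cn}.
\end{equation}

\section{Expansion to all orders}

We now prove Theorem \ref{main}. We need two deterministic lemmas, whose proofs are in the Appendix.

\begin{lemma}\label{expo}
Let $b>0$ and $p>1$. There are $\kappa,C>0$ and, for each $D\ge1$, a polynomial $P_D$ of degree at most $D$, with coefficients bounded by $CD$, such that
\[
|e^v-P_D(v)|\le Ce^{-\kappa D}(e^{-bv}+e^{pv}),\qquad v\in\mr .
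\]
\end{lemma}

\begin{lemma}\label{markov}
Let $(\alpha_n)$ be a sequence, and put $Q_D(x)=\prod_{j<D^8}(1+jx/2)$. Suppose that for every large integer $D$ there is a rational function $f_D$ such that $f_DQ_D$ is a polynomial of degree at most $2D^8$ and
\[
|\alpha_n-f_D(1/n)|\le Ce^{-\kappa D}\qquad\text{for all }n\ge D^{10},
\]
where $C,\kappa>0$ do not depend on $D$. Then $\alpha_n$ has a complete asymptotic expansion in powers of $1/n$.
\end{lemma}

\subsection{Taylor expansion of the weight}

Fix $N$ and put $J=3N+6$. Constants may now depend on $N$. Write $\log(\sin x/x)=\sum_{j\ge1}b_jx^{2j}$, and truncate the logarithms in (\ref{W}):
\begin{equation}\label{WJ}
\begin{split}
W_J={}&\langle U,A\rangle-\int U^2d\lambda+\tfrac12|Y|^2+\sum_{j=1}^Jb_j\sum_m\xi_m^{2j}\\
&+\sum_{j=2}^J\frac{(-1)^{j-1}}j\,n^{1-j/2}\int U^j\,\big(d\lambda+n^{-1/2}dA\big).
\end{split}
\end{equation}
This is a polynomial in the $E_m$. Since $H^1$ is an algebra, $|W_J|\le C\Delta^{J+1}$. This bound remains true for complex values of the $E_m$, if $\Delta$ is computed with the corresponding complex measure $B$.

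Let $\Omega=\{\Delta\le n^{1/8},\ \max\xi_m\le n^{-1/2}\}$. We have $\mp(\xi_m>s)\le Ce^{-cns}$, so Lemma \ref{moments} gives $\mq(\Omega^c)\le Ce^{-cn^{1/4}}$. On $\Omega$ we have $\|u\|_\infty\le Cn^{-3/8}$, and therefore
\[
|W-W_J|\le Cn^{-N-1},\qquad|W_J|\le C\Delta^2 .
\]
Proposition \ref{dom} now yields
\begin{equation}\label{alpha}
C_n=16\pi\alpha_n+O(n^{-N-1}),\qquad\alpha_n=\mq[e^{W_J};\Omega].
\end{equation}
We shall verify the hypothesis of Lemma \ref{markov} for this bounded sequence. Below, $D$ is large, $n\ge D^{10}$, and all constants are independent of both $D$ and $n$.

By Lemma \ref{moments}(2) and Proposition \ref{dom}, $\mq[e^{-bW_J}+e^{8W_J/7};\Omega]\le C$ for some $b>0$. Apply Lemma \ref{expo} with $p=8/7$, and put $Z=P_D(W_J)$. Then
\begin{equation}\label{Z}
|Z|\le(C\Delta)^{(J+1)D},
\end{equation}
so the $L^2$ norm of $Z$, under $\mp$ or $\mq$, is at most $e^{D^2}$. Since $n^{1/4}\ge D^{5/2}$, the Cauchy--Schwarz inequality allows us to drop the restriction to $\Omega$. Taking $\kappa\le1$, we obtain
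\begin{equation}\label{step1}
\alpha_n=\mq[Z]+O(e^{-\kappa D}).
\end{equation}

\subsection{Fourier inversion}

For a polynomial $f$ and a real $\tau$,
\[
\me\big[e^{i\tau E_1}f(E_1)\big]=\frac1{1-i\tau}\,\me f\Big(\frac{E_1}{1-i\tau}\Big).
\]
We apply this to each $E_m$, given $\theta$ and $Y$, with $\tau_m=\zeta\cdot e_m/\sqrt n$. The substitution replaces $B_q$ by
\[
\frac1{\sqrt n}\sum_m\frac{(E_m-1)+i\tau_m}{1-i\tau_m}\,e^{-iq\Phi_m}.
\]
By Lemma \ref{moments}(2), this has $L^k(\mp)$ norm at most $C\sqrt k+|\zeta|$ for $2\le k\le n$. Minkowski's inequality gives the same bound, up to a constant, for the modified $\Delta$. From (\ref{decay}) and (\ref{Z}) we deduce
\[
\me\Big[\mathbf 1_\Gamma\big|\me[e^{i\zeta\cdot X}Z\mid\theta,Y]\big|\Big]\le(1+|\zeta|^2/n)^{-n/8}\big(C(D+|\zeta|)\big)^{(J+1)D}.
\]
The first factor is at most $(1+|\zeta|^2/D^2)^{-D^2/8}$. Thus Fourier inversion applies to $\mq[Z]$, and the region $|\zeta|>D$ contributes $O(e^{-cD^2})$. In the remaining region we may remove $\mathbf 1_\Gamma$, because $\mp(\Gamma^c)\le Ce^{-cn}$. This gives
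\[
\mq[Z]=\frac1{4\pi^2}\int_{|\zeta|\le D}\me[e^{i\zeta\cdot X}Z]\,d\zeta+O(e^{-D}).
\]
Next, replace the exponential by its Taylor polynomial, and define
\[
\Theta_D(x)=\frac1{4\pi^2}\int_{|\zeta|\le D}\ \sum_{k<D^3}\frac{(i\zeta\cdot x)^k}{k!}\,d\zeta .
\]
This is a radial, hence even, polynomial. The Taylor remainder is at most $(D|X|)^{D^3}/(D^3)!$. By Lemma \ref{moments}(2), its $L^2(\mp)$ norm is at most $(CD^{-1/2})^{D^3}$. Hence
\begin{equation}\label{step2}
\mq[Z]=\me[\Theta_D(X)P_D(W_J)]+O(e^{-D}).
\end{equation}

\subsection{Reduction to rational functions}

The expectation in (\ref{step2}) and the variable $\Delta$ are unchanged by a rotation of all the points, so we may fix $\Phi_0=0$. Then $\Phi_m=\xi_1+\dots+\xi_m$.

On $[0,2\pi]$, approximate $G(\phi)$ and $e_\phi$ within $e^{-D^4}$ in $C^2$ by polynomials $G^\circ$ and $e^\circ$ of degree at most $D^4$, each having equal values at $0$ and $2\pi$. Taylor polynomials corrected by a linear function will do. Extend them periodically. Define $U^\circ$ by (\ref{U}) with $G^\circ$ and $e^\circ$, put $X^\circ=\int e^\circ dS$, and define $W_J^\circ$ by (\ref{WJ}) with $U^\circ$.

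A function $g\in C^2[0,2\pi]$ with $g(0)=g(2\pi)$ satisfies $|g_q|\le C\|g\|_{C^2}/(1+q^2)$. Therefore
\[
\|U-U^\circ\|_1+|X-X^\circ|\le Ce^{-D^4}\Delta .
\]
By the mean value theorem, the product in (\ref{step2}) changes by at most $e^{-D^4}(CD\Delta)^{2D^3}$, which has expectation $O(e^{-D})$. With (\ref{step1}) and (\ref{step2}), this proves
\begin{equation}\label{step3}
\alpha_n=\me[\Theta_D(X^\circ)P_D(W_J^\circ)]+O(e^{-\kappa D}).
\end{equation}

We now examine how the right-hand expectation depends on $n$. Consider the sums
\[
M=\sum_{1\le m_1<\dots<m_r\le n}\ \prod_{i=1}^r\xi_{m_i}^{a_i}E_{m_i}^{k_i},\qquad a_i,k_i\ge0 .
\]
Their linear span is closed under products: one splits a multiple sum according to the relative order of its indices. For the same reason, the span contains every multiple sum of a polynomial in the $\Phi_m$ and $E_m$ whose form depends only on the relative order of the indices. The coefficients in these decompositions do not depend on $n$.

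Since $G^\circ$ and $e^\circ$ are polynomials on $[0,2\pi]$, this applies to $X^\circ$ and to each term of $W_J^\circ$. Thus $\Theta_D(X^\circ)P_D(W_J^\circ)$ is a fixed linear combination of terms $n^{j/2}Y^l\bar Y^{l'}M$. In each of them, $|j|$, $r$ and $a=\sum a_i$ are $O(D^7)$, hence at most $D^8$.

The formal substitution $(\sqrt n,Y)\mapsto(-\sqrt n,-Y)$ changes the signs of $A$, $U^\circ$ and $X^\circ$. It leaves $W_J^\circ$ and $\Theta_D(X^\circ)$ unchanged. As $Y$ is symmetric, only even $j$ remain after averaging over $Y$. Finally, the moments of the Dirichlet law give
\[
\me M=\binom nr\frac{(2\pi)^a\prod_i(a_i+1)!\,k_i!}{2n(2n+1)\cdots(2n+a-1)} .
\]
The expectation in (\ref{step3}) is therefore $f_D(1/n)$, where $f_DQ_D$ is a Laurent polynomial with no power above $2D^8$. By (\ref{step3}), $f_D(1/n)$ stays bounded as $n\to\infty$, so no negative power occurs.

Lemma \ref{markov} and (\ref{alpha}) now give an expansion of $C_n$ with error $O(n^{-N-1})$. Its coefficients do not depend on $N$, by uniqueness of asymptotic expansions, and the first one is given by Proposition \ref{leading}. Together with Proposition \ref{exact}, this proves Theorem \ref{main}. \qed

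\section{The neighbours of a many-sided cell}

The picture behind Theorem \ref{aboav} is that of \cite{H06}. The set $\mathcal N=\{x_1,\dots,x_n\}$ is a dense ring of radius about $2r_n$, and only a proportion of order $n^{-1/2}$ of the adjacent cells have more than four sides.

\subsection{Counting triangles}

Let $T_j$ be the number of Delaunay triangles which do not have the origin as a vertex and have exactly $j$ vertices in $\mathcal N$. Call a chord a Delaunay edge joining two non-consecutive points of $\mathcal N$, and let $\chi$ be the number of chords. By planarity, $\chi\le3n$.

The total number of sides of the adjacent cells is $2n+T_1+2T_2+3T_3$. Counting the edges with both ends in $\mathcal N$ gives $T_2+3T_3=n+2\chi$. The total is therefore $4n+T_1+4\chi-3T_3$. For $n\ge4$, every triangle counted by $T_3$ has a chord as a side, so $T_3\le2\chi$. Thus
\begin{equation}\label{count}
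|nm_n-4n-\En T_1|\le4\,\En\chi .
\end{equation}

Put $L=n^{1/20}$ and
\[
\mathcal G=\{\Delta\le L,\ \max E_m\le L,\ \max\xi_m\le L/n\}.
\]
Lemma \ref{tilt} gives $\mq(E_m>L)\le Ce^{-L/2}$. By Lemma \ref{moments} and (\ref{transfer}), $\Pn(\mathcal G^c)$ decays faster than any power of $n$. On $\mathcal G$, the radial function $\varrho=2h=2r_n+U/\sqrt\pi$ of the flower satisfies, for some $C_0\ge1$,
\begin{equation}\label{flat}
|\varrho-2r_n|\le C_0L,\qquad|\varrho(\phi)-\varrho(\psi)|\le C_0L|\phi-\psi|^{1/2}.
\end{equation}
In particular, every point of $\partial F$ lies within $\varepsilon=L^2n^{-1/2}$ of $\mathcal N$.

\subsection{Chords}

\begin{lemma}\label{chords}
We have $\En\chi=O(L^8)=o(\sqrt n)$.
\end{lemma}

\begin{proof}
We work on $\mathcal G$, and put $\varrho^*=2r_n+3C_0L$. Suppose that a Delaunay disc has $x_i$ on its boundary and that its centre $w$ satisfies $|w|>\varrho^*$. Then it contains the disc of radius $2C_0L$ centred where the segment $[x_i,w]$ meets the circle of radius $\varrho^*$. That disc lies outside $F$ and is empty. By a union bound over $O(\sqrt n)$ discs of radius $C_0L$, this has probability $O(\sqrt ne^{-L^2})$. We may therefore assume that all such centres satisfy $|w|\le\varrho^*$.

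Let $x_ix_j$ be a chord, labelled so that $i<j$ and $\Phi_j-\Phi_i\le\pi$, with indices read cyclically. Take the disc of a Delaunay triangle containing this chord. Let $w$ be its centre, $d$ its radius, and $P=|w|^2-d^2$. The origin lies outside the closed disc, so $0<P\le|w|^2$. The sequence
\[
f_m=\frac{|x_m-w|^2-d^2}{4R_m}=R_m-w\cdot e_m+\frac P{4R_m}
\]
is nonnegative and vanishes at $i$ and $j$.

Put $s_m=\sin(\Phi_m-\Phi_i)$. Let $\mu$ be the maximum of $f_m/s_m$ over $i<m<j$, attained at $m$. The sequence $\mu s-f$ is nonnegative between $i$ and $j$ and vanishes at $m$. Since $\mathcal Ls=0$, formula (\ref{L}) shows that $(\mathcal Lf)_m\le0$.

On the other hand, $1/R_k\ge2/R_m-R_k/R_m^2$ for all $k$, with equality at $k=m$. Also $(\mathcal L1)_m\ge(\xi_m+\xi_{m+1})/2$. Hence
\[
0\ge(\mathcal Lf)_m\ge\ell_m+\frac P4\Big(\frac{\xi_m+\xi_{m+1}}{R_m}-\frac{\ell_m}{R_m^2}\Big).
\]
By (\ref{flat}) and $P\le(\varrho^*)^2$, it follows that
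\[
\xi_m+\xi_{m+1}\le\frac{\ell_m}{R_m}\Big(1-\frac{4R_m^2}P\Big)\le CL^2n^{-3/2}.
\]
So five of the points $\theta_k$ lie in an arc of length $CL^2n^{-3/2}$. We sum over the choices of these five points, using (\ref{cond}) with $p=1$ and the conditional bound in Lemma \ref{moments}(1). The $\Pn$-probability of this event is then
\[
O\big(n^5(L^2n^{-3/2})^4\big)=O(L^8/n).
\]
Since $\chi\le3n$, the lemma follows.
\end{proof}

\subsection{Triangles with one vertex on the ring}

\begin{lemma}\label{T1}
We have $\En T_1=3\sqrt{\pi n}+o(\sqrt n)$.
\end{lemma}

\begin{proof}
For $w\notin K$, let $d=d(w)$ be the distance from $w$ to $\mathcal N$. Write the nearest point of $\mathcal N$ as $w+de_\gamma$, and let $\mathcal B_w$ be the disc with centre $w$ and radius $d$. A triangle counted by $T_1$ with circumcentre $w$ has two further vertices $y=w+de_\alpha$ and $y'=w+de_{\alpha'}$. Keeping the first vertex fixed, we have
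\[
dy\,dy'=d^2\,|\det(e_\alpha-e_\gamma,e_{\alpha'}-e_\gamma)|\,dw\,d\alpha\,d\alpha' .
\]
By the Mecke formula, given $K$, the circumcentres of these triangles have intensity
\begin{equation}\label{intensity}
\tfrac12d^2\,e^{-|\mathcal B_w\setminus F|}\,I(w),\qquad w\notin K,
\end{equation}
where $I(w)$ is the integral of the above absolute determinant over the angles for which $y,y'\notin F$. The integral over all angles is
\[
\int_0^{2\pi}\!\!\int_0^{2\pi}4\Big|\sin\frac\alpha2\sin\frac{\alpha'}2\sin\frac{\alpha-\alpha'}2\Big|\,d\alpha\,d\alpha'=12\pi .
\]

The flower contains a disc of radius $\max h$, so $|x_m|\le2\sqrt{|F|/\pi}$. As $|\mathcal B_w\setminus F|\ge\pi d^2-|F|$, formula (\ref{intensity}) gives $\En[T_1\mid K]\le C(1+|F|)^2$. The contribution of $\mathcal G^c$ is therefore negligible, and we fix $K$ in $\mathcal G$.

Suppose first that the circumcentre $w$ lies in $F$. The segment $[w,y]$ meets $\partial F$ at a point within $\varepsilon$ of $\mathcal N$. This point is at distance at least $d-\varepsilon$ from $w$, hence within $\varepsilon$ of $y$. Thus $y$, and likewise $y'$, lies within $2\varepsilon$ of $\mathcal N$. The expected number of Poisson points with this property is at most $4\pi n\varepsilon^2=O(L^4)$. By planarity, $k$ points span at most $3k$ Delaunay edges, which belong to at most $6k$ triangles. These circumcentres contribute $O(L^4)=o(\sqrt n)$.

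Now let $w\notin F$, and write $w=(\varrho(\phi)+t)e_\phi$ with $t>0$. Then $d\le t+\varepsilon$. If $z\in F$ and $|z-w|\le t+\varepsilon$, the polar angle of $z$ differs from $\phi$ by $O((t+\varepsilon)/r_n)$. By (\ref{flat}),
\[
|z|\le|w|-t+\eta\sqrt{t+\varepsilon},\qquad\eta=CLn^{-1/4}\to0 .
\]
It follows that $d\ge\operatorname{dist}(w,F)\ge t-\eta\sqrt{t+\varepsilon}$. It also follows that, for fixed $t$, the set $\mathcal B_w\cap F$ lies in a lens whose diameter tends to zero.

Consequently, (\ref{intensity}) tends to $6\pi t^2e^{-\pi t^2}$, uniformly in $\phi$ and in $K\in\mathcal G$. It is bounded by $C(1+t)^2e^{-t^2}$, because $|\mathcal B_w\setminus F|\ge\pi\operatorname{dist}(w,F)^2$. Since $dw=(\varrho(\phi)+t)\,dt\,d\phi$, dominated convergence shows that these circumcentres contribute
\[
(1+o(1))\,4\pi r_n\int_0^\infty6\pi t^2e^{-\pi t^2}dt=(1+o(1))\,3\sqrt{\pi n}.\qedhere
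\]
\end{proof}

Theorem \ref{aboav} follows from (\ref{count}) and Lemmas \ref{chords} and \ref{T1}.

\section{Appendix}

\subsection{Proof of Lemma \ref{moments}}

Let $A'=(2\sqrt n)^{-1}\sum_i\delta_{\theta_i}-\sqrt n\lambda$. The distribution functions of $A$ and $A'$ differ by at most $n^{-1/2}$, so $\|A-A'\|_{-1}\le Cn^{-1/2}$. Since $\int e^{t\cos\phi}d\lambda\le e^{t^2/4}$, we have
\begin{equation}\label{subg}
\me e^{w\cdot A'_q}\le e^{|w|^2/8},\qquad w\in\mr^2,\quad q\ne0 .
\end{equation}
Averaging over a centred Gaussian $w$ with covariance $2a\,\mathrm{Id}$ gives $\me e^{a|A_q'|^2}\le(1-a/2)^{-1}$ for $0\le a<2$.

For $q\le3$, the difference $|A_q|^2-|A_q'|^2$ is bounded, because both coefficients have modulus at most $\sqrt n$. Deleting five terms from $A_q'$ also changes $|A'_q|^2$ by a bounded amount, and preserves (\ref{subg}). Now $\Lambda$ is $5/3$ times a convex combination of $|A_1|^2$, $|A_2|^2$ and $|A_3|^2$. Jensen's inequality gives the first part of (1), and Chebyshev's inequality gives the second.

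For (2), put $\Xi=n^{-1/2}\sum\gamma_m(E_m-1)$. By Lemma \ref{tilt}, $\mq[e^{w\cdot\Xi}]\le Ce^{3|w|^2/2}$ when $|w|\le\frac23\sqrt n$, and the same holds under $\mp$. Taking $|w|=\frac23\sqrt k$ in the four coordinate directions bounds the $L^k$ norm of $\Xi$ by $C\sqrt k$. This applies to each $B_q$. By (\ref{subg}), the same bound holds for each $A'_q$, and it also holds for $Y$. Minkowski's inequality in $L^{k/2}$, applied to $\sum_q(|A'_q|^2+|B_q|^2)/(1+q^2)$, gives the bound on $\Delta$. The tail estimate follows by taking $k$ proportional to $r^2$.

Finally, the second moments of $A_q'$ and $B_q$ are bounded uniformly in $q$ and $n$. So $(A',B)$ is bounded in $L^2(\mq;H^{-3/4}\times H^{-3/4})$, which implies (3). \qed

\subsection{Proof of Lemma \ref{expo}}

Let $\tau$ map the unit disc conformally onto the strip $-b<\operatorname{Re}t<p$, with $\tau(0)=0$ and $\tau(z_0)=1$ for some $z_0\in(0,1)$. Write
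\[
e^{v\tau(z)}=\sum_{k\ge0}\pi_k(v)z^k .
\]
As $\tau(0)=0$, the coefficient $\pi_k$ is a polynomial of degree at most $k$. For real $v$, Cauchy's estimate gives $|\pi_k(v)|\le e^{-bv}+e^{pv}$. Hence $P_D=\sum_{k\le D}z_0^k\pi_k$ has the required accuracy, with $e^{-\kappa}=z_0$.

For complex $v$ with $|v|=1$, Cauchy's estimate on the circle $|z|=z_0$ gives $z_0^k|\pi_k(v)|\le C$. Thus $|P_D|\le CD$ on the unit circle, which bounds its coefficients. \qed

\subsection{Proof of Lemma \ref{markov}}

Markov's inequality states that a polynomial $P$ of degree at most $d$ satisfies
\[
\sup_{[0,\delta]}|P'|\le2d^2\delta^{-1}\sup_{[0,\delta]}|P| .
\]
Take $\delta=D^{-20}$ and $I_D=[0,\delta]$. Since $Q_D$ divides $Q_{D+1}$, we have $f_{D+1}-f_D=P/Q_{D+1}$, where $P$ has degree $d\le CD^8$. For large $D$, we have $|Q_{D+1}-1|\le1/2$ on the complex disc of radius $2\delta$.

By hypothesis, $|P|\le Ce^{-\kappa D}$ at the points $1/n$ of $I_D$. Every point of $I_D$ is within $\delta^2$ of one of these. Therefore
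\[
\sup_{I_D}|P|\le Ce^{-\kappa D}+2d^2\delta\sup_{I_D}|P| .
\]
As $d^2\delta\to0$, we get $\sup_{I_D}|P|\le Ce^{-\kappa D}$. Repeated use of Markov's inequality, together with Cauchy's estimates for $1/Q_{D+1}$, gives
\[
\sup_{I_D}\big|(f_{D+1}-f_D)^{(j)}\big|\le C(j)\,D^{36j}e^{-\kappa D},\qquad j\ge0 .
\]
The intervals $I_D$ decrease. Summing over $D$, we see that $\sup_{I_D}|f_D^{(j)}|$ is bounded uniformly in $D$, and that $f_D^{(j)}(0)$ converges exponentially fast to a limit $j!\,\beta_j$.

Given $n$, choose $D=\lfloor n^{1/20}\rfloor$, so that $1/n\in I_D$. Taylor's formula for $f_D$ at the origin then yields
\[
\alpha_n=\sum_{j\le N}\beta_jn^{-j}+O(n^{-N-1})
\]
for every $N$. \qed

\end{document}
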